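# A direct proof that the Zhang–Finley ODE determines new twisting type N Einstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Finley found a second-order ODE, for a function $g(w)$, whose solutions determine new twisting type N Einstein spaces with a cosmological constant. Their proof uses computer algebra for the curvature and for Cartan's CR invariants. We give a short proof by hand. The curvature is read off from one explicit $2\times2$ connection matrix. The second derivative $g''$ turns out to be a scalar invariant of the spacetime, and this separates the new metrics from Leroy's. The bound on the coefficients of the power series solutions follows in a few lines, with a better constant. We also prove the behaviour on the real axis that Zhang and Finley conjectured.

## 1. Introduction

Very few solutions of $\mathrm{Ric}=\Lambda\mathbf g$ are known to have a Weyl tensor of Petrov type N with a twisting principal null direction. The classical examples are Hauser's [1], with $\Lambda=0$, and Leroy's [2], with $\Lambda<0$. Hill, Lewandowski and Nurowski [3] expressed the field equations in terms of the CR structure on the space of rays. Nurowski [4] used this formulation to rediscover Leroy's metric and to reduce a larger class to two third-order ODEs. Zhang and Finley [5] (see also [6]) then reached the single equation

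$$g''=-\frac{(g'+2w)^2}{2g}-\frac{2C_1^2}{g}-\frac{10}{3}, \tag{1}$$

where the real constant $C_1$ can be scaled to $0$ or $1$. Their main result has three parts.

1. Every real solution of (1) with $\Lambda g>0$ gives an Einstein metric which is twisting type N or conformally flat. The free holomorphic function in the construction does not affect the CR structure (their Theorem 3).
2. These metrics include the Leroy–Nurowski solution, and also new ones.
3. For $C_1=1$ the even solutions form a one-parameter family of power series, whose coefficients obey an explicit bound that gives convergence (their Theorem 4).

The argument in [5] starts from the reduced equations of [3] and a Weyl scalar computed with Maple. It compares solutions through Cartan's six CR invariants, again with Maple. It obtains the coefficient bound from estimates involving the digamma and trigamma functions.

We prove the three parts in Theorems 1–4, using only Cartan's structure equations and elementary facts about ODEs. Two observations make this short. First, the metrics satisfy a pair of first-order equations, (4) below, in terms of which the connection is very simple. Second, the ratio $t$ of expansion to twist obeys $|dt|^2=-\Lambda(g''+3+t^2/3)$, so no equivalence method is needed. Theorem 5 and the appendices are supplements, and the main proof does not use them. We do not revisit the symmetry classification, the Abel equation or the Painlevé analysis of [5].

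The metric form comes from [3]. The ansatz, equation (1) and the inverse-square weight in the coefficient bound come from [5]. In later papers Zhang and Finley listed the connection coefficients in another tetrad [7]. They also removed the holomorphic function by the coordinate change used in Section 3, and related $\tan(r/2)$ to the usual affine parameter [8]. The $\mathfrak{sl}(2,\mathbb C)$ form of the structure equations is standard [9, 11], and Chinea has applied it to twisting type N fields with $\Lambda=0$ [10].

## 2. CR structures and the Einstein equations

We work locally. Let $\zeta$ be a complex coordinate, and put $\mu=d\zeta$ and $\partial=\partial_\zeta$. Let $c(\zeta,\bar\zeta)$ be a function with $\bar\partial c$ real. It defines a 3-dimensional CR structure $(\lambda,\mu)$, with $\lambda$ real, through

$$d\lambda=i\mu\wedge\bar\mu+(c\mu+\bar c\bar\mu)\wedge\lambda,\qquad \lambda\wedge\mu\wedge\bar\mu\ne0. \tag{2}$$

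Indeed $c\mu+\bar c\bar\mu=d\log V$ for some $V>0$, and (2) says that $d(\lambda/V)=iV^{-1}\mu\wedge\bar\mu$. By the Poincaré lemma, $\lambda=V(du+\vartheta)$, where $\vartheta$ is a fixed real primitive of this 2-form in the $\zeta$-plane. So $\lambda$ exists and is unique up to the choice of the third coordinate $u$.

Given also a function $p(\zeta,\bar\zeta)>0$, put

$$a=c+2\partial\log p,\qquad b=c+\partial\log p,$$

and for $|r|<\pi$ consider the metric

$$\mathbf g=\frac{2p^2}{\cos^2(r/2)}\Big[\mu\bar\mu+\lambda\big(dr+W\mu+\bar W\bar\mu+H\lambda\big)\Big], \tag{3}$$

$$W=ia(1+e^{-ir}),\qquad H=-\tfrac23\Lambda p^2\cos r .$$

The function $H$ of [3, 5] reduces to this one when $\bar\partial b=\Lambda p^2$.

**Theorem 1.** *Suppose that*

$$\bar\partial b=\Lambda p^2,\qquad \bar\partial a+|a|^2=-\tfrac23\Lambda p^2, \tag{4}$$

*and put $N=\partial a+a^2+2ab$. Then $\mathrm{Ric}=\Lambda\mathbf g$, and the null direction $\partial_r$ is twisting. Where $\Lambda N\neq0$ the Weyl tensor has type N with principal direction $\partial_r$. Elsewhere it vanishes.*

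*Proof.* Put $\ell=\Lambda/3$, $t=\tan(r/2)$ and $\rho=t-i$, and introduce the forms

$$\sigma=p\mu,\qquad \kappa=p^2\lambda,\qquad \chi=a\mu,\qquad \Sigma=\sigma\wedge\bar\sigma,$$

$$\phi=\chi+\bar\chi,\qquad \psi=i(\chi-\bar\chi),\qquad \omega=b\mu-\bar b\bar\mu .$$

Here $\kappa,\phi,\psi$ are real and $\omega,\Sigma$ are imaginary. The definitions, together with (2) and (4), give

$$d\sigma=(\phi+\omega)\wedge\sigma,\qquad d\kappa=i\Sigma+\phi\wedge\kappa,$$

$$d\omega=-6\ell\Sigma,\qquad d\phi=0,\qquad d\psi+\phi\wedge\psi=4i\ell\Sigma .$$

The metric becomes

$$\mathbf g=2m\bar m+4\kappa\eta,\qquad m=\rho\sigma,\qquad \eta=dt+t\phi+\psi+\ell(t^2-1)\kappa. \tag{5}$$

Thus $\mathbf g(\partial_t,\cdot)=2\kappa$, and the twist is nonzero because $\kappa\wedge d\kappa\ne0$. We shall use the identities

$$t\phi+\psi=\bar\rho\chi+\rho\bar\chi=\rho\phi+2i\chi,\qquad \rho(\bar\rho^2-2)=\bar\rho(t^2-1)+4i. \tag{6}$$

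*The connection.* Identify tangent vectors with Hermitian matrices by the coframe $X$ below, so that $\mathbf g=-2\det X$. A traceless matrix $\Gamma$ of 1-forms defines the metric connection $\nabla Z=dZ+\Gamma Z+Z\Gamma^\dagger$. Its torsion is $T=dX+\Gamma\wedge X+(\Gamma\wedge X)^\dagger$. Its curvature is $Z\mapsto FZ+ZF^\dagger$, with $F=d\Gamma+\Gamma\wedge\Gamma$. Take

$$X=\begin{pmatrix}\kappa&m\\ \bar m&-2\eta\end{pmatrix},\qquad \Gamma=\begin{pmatrix}\beta&\alpha\\ \gamma&-\beta\end{pmatrix},$$

$$\alpha=-\tfrac12\sigma,\qquad \beta=-\tfrac12(\phi+\omega)-\ell\rho\kappa,\qquad \gamma=\ell(2-\bar\rho^2)\bar\sigma+4i\ell\,\frac ap\,\kappa .$$

Since $\beta+\bar\beta=-\phi-2\ell t\kappa$ and $\beta-\bar\beta=-\omega+2i\ell\kappa$, we have

$$\begin{aligned}
T_{11}&=d\kappa+(\beta+\bar\beta)\wedge\kappa+\alpha\wedge\bar m+\bar\alpha\wedge m
=i\Sigma+\tfrac12(\rho-\bar\rho)\Sigma=0,\\
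T_{12}&=dm+(\beta-\bar\beta)\wedge m-2\alpha\wedge\eta+\bar\gamma\wedge\kappa\\
&=\big[dt+\rho\phi-\eta+\ell(2i\rho+\rho^2-2)\kappa\big]\wedge\sigma=0 .
\end{aligned}$$

The last step uses $2i\rho+\rho^2-2=t^2-1$. For the remaining entry, note that

$$d\eta=dt\wedge(\phi+2\ell t\kappa)-\phi\wedge\psi+i\ell(t^2+3)\Sigma+\ell(t^2-1)\phi\wedge\kappa,$$

$$\gamma\wedge m=\ell\rho(\bar\rho^2-2)\Sigma+4i\ell\rho\,\kappa\wedge\chi .$$

With (6), these give

$$d\eta-(\beta+\bar\beta)\wedge\eta=i\ell(t^2+3)\Sigma+2\ell\kappa\wedge(\phi+t\psi)=\mathrm{Re}(\gamma\wedge m),$$

which is $T_{22}=0$. Hence $\Gamma$ is the Levi-Civita connection.

*The curvature.* Two entries are immediate:

$$\begin{aligned}
F_{12}&=d\alpha+2\beta\wedge\alpha=\ell\,\kappa\wedge m,\\
F_{11}&=d\beta+\alpha\wedge\gamma=\ell\big(2-i\rho+\tfrac12\bar\rho^2\big)\Sigma-\ell(dt+\rho\phi+2i\chi)\wedge\kappa\\
&=\tfrac\ell2\, m\wedge\bar m+\ell\,\kappa\wedge\eta .
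\end{aligned}$$

The third is $F_{21}=D\gamma$, where $D=d-2\beta\wedge{}$. Using (4) and $2\phi+\omega-d\log p=(a+2b)\mu+\bar a\bar\mu$, we find

$$D\bar\sigma=2(\chi+\ell\rho\kappa)\wedge\bar\sigma,\qquad D\Big(\frac ap\kappa\Big)=(i\chi+2\ell\kappa)\wedge\bar\sigma+\frac N{p^2}\,\sigma\wedge\kappa .$$

Therefore, by (6),

$$\begin{aligned}F_{21}&=-2\ell\bar\rho\,\big[dt+\bar\rho\chi+\ell(t^2-1)\kappa\big]\wedge\bar\sigma+\frac{4i\ell N}{p^2}\,\sigma\wedge\kappa\\
&=2\ell\,\bar m\wedge\eta+\Psi\,\kappa\wedge m,\qquad\qquad \Psi=-\frac{4i\ell N}{p^2\rho}.\end{aligned}$$

Writing a tilde for the adjugate matrix, we have shown that

$$F=-\frac\ell2\,X\wedge\tilde X+\Psi\,\kappa\wedge m\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

For tangent vectors $U,Y$ one has $U\tilde Y+Y\tilde U=\tilde UY+\tilde YU=-\mathbf g(U,Y)$. It follows that the first term acts as $R(U,Y)Z=\ell\,[\mathbf g(Y,Z)U-\mathbf g(U,Z)Y]$. This is constant curvature $\ell$, with Ricci tensor $\Lambda\mathbf g$.

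The second term contributes the tensor $-2\,\mathrm{Re}\,[\Psi\,(\kappa\wedge m)\otimes(\kappa\wedge m)]$. It is trace-free because $\kappa$ and $m$ are null and orthogonal, so it is the Weyl tensor. For $\Psi\ne0$ it is in the normal form of type N, with principal direction $\kappa$. ∎

## 3. Reduction to an ODE

From now on $\Lambda\neq0$. The ansatz of [5] involves a holomorphic function $A(\zeta)\ne0$ and a real function $J(z)$ with $\dot J=dJ/dz>0$:

$$z=\mathrm{Im}\int\frac{2\,d\zeta}{A},\qquad p=\frac{\sqrt{\dot J}}{|A|},\qquad c=\frac{\partial A+C_1+iF_2}{A},\qquad F_2=\frac{\ddot J}{2\dot J}-\Lambda J. \tag{7}$$

Put $w=\Lambda J$ and $g=\Lambda\dot J$. We regard $g$ as a function of $w$ and write a prime for $d/dw$, so that $d/dz=g\,d/dw$. Conversely, any function $g(w)$ with $\Lambda g>0$ determines $J$ through $dz=dw/g$. Finally, put

$$y=\tfrac12g'+w,\qquad \nu=(C_1-iy)(2C_1-iw)+\tfrac13g. \tag{8}$$

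**Theorem 2.** *(a) Up to a change of coordinates, the CR structure and the metric (3) given by (7) do not depend on $A$. This holds for any real function $F_2(z)$.*

*(b) If $g$ solves (1) on an interval, then $\mathrm{Ric}=\Lambda\mathbf g$. If $\nu\neq0$ at one point, the metric is twisting type N everywhere. Otherwise it is conformally flat.*

*Proof.* (a) Put $\hat\zeta=\int2\,d\zeta/A$ and $\hat\lambda=|2/A|^2\lambda$. The pair $(\hat\lambda,d\hat\zeta)$ is a rescaling of $(\lambda,\mu)$, so it represents the same CR structure. It satisfies (2) with $\hat c=\frac12(C_1+iF_2)$. With $\hat p=\frac12|A|p$, the quantities $\sigma\bar\sigma$, $\kappa$ and $\chi$ are unchanged, and hence so is (5). The new data are (7) with $A=2$.

(b) Take $A=2$. On functions of $z=\mathrm{Im}\,\zeta$ we have $\bar\partial=-\partial=\frac i2\,g\,d/dw$. Also

$$\Lambda p^2=\tfrac14g,\qquad a=\tfrac12(C_1-iy),\qquad b=\tfrac12(C_1-iw).$$

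The first equation of (4) holds identically. The second reads

$$g\,(y'+\tfrac23)+y^2+C_1^2=0, \tag{9}$$

which is (1). By (9), $2N=\nu$ and

$$g\nu'=i(y^2+C_1^2)(2C_1-iw)+\tfrac13(iC_1-y)g=(iC_1-y)\,\nu. \tag{10}$$

So $\nu$ vanishes either everywhere or nowhere, and Theorem 1 applies. ∎

In terms of $J$, equation (9) is the third-order equation of [5],

$$\dddot J=\frac{\ddot J^2}{2\dot J}-2\Lambda J\ddot J-\frac{10}3\Lambda\dot J^2-2(\Lambda^2J^2+C_1^2)\dot J .$$

## 4. A scalar invariant and the Leroy–Nurowski solution

In the form given in [4], the Leroy–Nurowski solution is the metric (3) with $\Lambda<0$ and

$$p^2=-\frac{3}{4\Lambda(\mathrm{Im}\,\zeta)^2},\qquad c=-\frac{2i}{\mathrm{Im}\,\zeta}.$$

As observed in [5], it comes from the following solution of (1):

$$g_{LN}=-\tfrac13w^2-\tfrac34C_1^2 .$$

To check this, substitute in (7). For $C_1=0$, take $A=2$ and $w=3/z$. For $C_1\neq0$, take $A=C_1\zeta$, $C_1z=2\arg\zeta$ and $w=\frac32C_1\cot(C_1z/2)$.

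**Theorem 3.** *A local isometry between two type N metrics of Theorem 2 preserves the function $g''$. If $g\not\equiv g_{LN}$, no open part of the spacetime is isometric to a part of the Leroy–Nurowski solution.*

*Proof.* An isometry preserves $\Lambda$ and the principal null direction. Let $k=f\partial_t$ be any nonzero vector field in this direction. On the plane $k^\perp/k$, the metric is $2m\bar m$ and the area form is $i\,m\wedge\bar m$. On this plane, (5) gives

$$\mathcal L_k\mathbf g=\frac{2ft}{1+t^2}\;2m\bar m,\qquad d\big(\mathbf g(k,\cdot)\big)=\frac{2f}{1+t^2}\;i\,m\wedge\bar m .$$

The ratio of the two coefficients is $t$, whatever $f$ is. So an isometry preserves $t$ up to sign, and therefore preserves $t^2$ and $\mathbf g^{-1}(dt,dt)$.

Now $dt=\eta-\bar\rho\chi-\rho\bar\chi-\ell(t^2-1)\kappa$. Also $|a|^2/p^2=-\Lambda(y'+\frac23)$ by (9). Hence

$$\mathbf g^{-1}(dt,dt)=\frac{2|a|^2}{p^2}-\ell(t^2-1)=-\Lambda\Big(g''+3+\frac{t^2}3\Big),$$

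and $g''$ is preserved.

The Leroy–Nurowski solution has $g''=-\frac23$. A local isometry with it therefore forces $g''=-\frac23$ on an interval, and then everywhere, since solutions of (1) are analytic. So $y'=\frac23$, and (9) gives $g=-\frac34(y^2+C_1^2)$. Differentiating, we get $2(y-w)=-y$. Thus $y=\frac23w$ and $g=g_{LN}$. ∎

None of these metrics is Hauser's, because $\Lambda\neq0$. So every solution of (1) with $\Lambda g>0$ and $\nu\neq0$, other than $g_{LN}$, is new in the sense of [5].

For instance, take $C_1=0$, $J(0)=\ddot J(0)=0$ and $\dot J(0)>0$, as in Section 9 of [5]. Then $\nu(0)=g(0)/3\ne0$ and $g''(0)=-\frac{10}3$. This gives a new twisting type N space for either sign of $\Lambda$.

## 5. Power series solutions

Let $C_1=1$, and consider the solution of (1) with $g(0)=u_0\ne0$ and $g'(0)=0$. By Cauchy's theorem it is holomorphic near $0$, and by uniqueness it is even. Write $g=\sum_j u_{2j}w^{2j}$, and write (1) as

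$$\tfrac12(g^2)''-\tfrac12(g')^2+2wg'+\tfrac{10}3g+2w^2+2=0. \tag{11}$$

The two lowest orders give

$$u_2=-\frac53-\frac1{u_0},\qquad u_4=-\frac{2(u_0+\frac34)(u_0+6)}{27u_0^3}.$$

We also have $\nu(0)=2+u_0/3$. For real $u_0$ with $\Lambda u_0>0$, Theorems 2 and 3 now describe the whole family.

- The value $u_0=-6$ gives $g=-\frac32w^2-6$ and a conformally flat metric.
- The value $u_0=-\frac34$ gives the Leroy–Nurowski solution.
- Every other value gives a new twisting type N Einstein space.

The parameter is essential, since the invariant $g''(0)=2u_2$ determines $u_0$. Thus no local isometry between different type N members can match points with $w=0$.

The next result is Theorem 4 of [5] under a weaker hypothesis. The constant there is $\frac{\pi^2}{12}-\frac14$ in place of $\frac{\pi^2}{12}-\frac12$.

**Theorem 4.** *Let $u_0\in\mathbb C\setminus\{0\}$, and suppose that $C,M>0$ satisfy*

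$$|u_4|\le\frac{CM^4}{16},\qquad \Big(\frac53+\frac1{|u_0|}\Big)\frac9{4M^2}+\Big(\frac{\pi^2}{12}-\frac12\Big)C\le|u_0| .$$

*Then $|u_{2j}|\le CM^{2j}/(2j)^2$ for all $j\ge2$. In particular, the radius of convergence is at least $1/M$.*

*Proof.* For $n\geq3$, divide the coefficient of $w^{2n-2}$ in (11) by $2n(2n-1)$. This gives

$$-u_0u_{2n}=B_nu_{2n-2}+\frac12\sum_{\substack{j+k=n\\ j,k\ge2}}\epsilon_{jk}\,u_{2j}u_{2k},$$

$$\epsilon_{jk}=1-\frac{2jk}{n(2n-1)}\in[0,1],\qquad B_n=\epsilon_{1,n-1}u_2+\frac{2n-\frac13}{n(2n-1)} .$$

Put $B=\frac53+\frac1{|u_0|}$. Since $|u_2|\le B$ and $2n-\frac13\le2(n-1)B$, we have $|B_n|\le B$.

Let $x_j=(2j)^2|u_{2j}|/M^{2j}$, so that $x_2\le C$. If $x_2,\dots,x_{n-1}\le C$, then

$$|u_0|\,x_n\le\frac{BC}{M^2}\Big(\frac n{n-1}\Big)^2+\frac{C^2}8\sum_{\substack{j+k=n\\ j,k\ge2}}\Big(\frac1j+\frac1k\Big)^2\le C\Big[\frac{9B}{4M^2}+\frac C2\sum_{j\ge2}\frac1{j^2}\Big]\le C|u_0| .$$

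Here we used $(1/j+1/k)^2\le2/j^2+2/k^2$ and $\sum_{j\geq2}j^{-2}=\pi^2/6-1$. So $x_n\le C$, and the bound follows by induction. ∎

Suitable constants always exist: take $C$ small and then $M$ large.

Numerical integration and a formal expansion led Zhang and Finley to expect the following behaviour between the two parabolas. We prove it in Appendix A.

**Theorem 5.** *For $-6<u_0<-\frac34$, the solution extends analytically to the whole real line, and*

$$-\tfrac32w^2-6<g(w)<-\tfrac13w^2-\tfrac34 .$$

*Moreover, there is a constant $K>0$ such that*

$$g=-\tfrac32w^2-6+K|w|^{2/3}+O(|w|^{-1/3})\qquad(|w|\to\infty).$$

## 6. Conclusions

With $A=2$ and $x=\mathrm{Re}\,\zeta$, the metrics of Zhang and Finley take the form

$$\mathbf g=\frac{1+t^2}{2\Lambda}\Big(g\,dx^2+\frac{dw^2}g\Big)+4\kappa\Big[dt+(C_1t+y)\,dx+(yt-C_1)\frac{dw}g+\frac\Lambda3(t^2-1)\kappa\Big],$$

where $\kappa=g\lambda/(4\Lambda)$ and $y=\frac12g'+w$. They are Einstein whenever $g$ solves (1). The value of $\nu$ at a single point decides whether they have type N, and the invariant $g''$ separates all but $g_{LN}$ from the Leroy–Nurowski solution.

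## Appendix A. Proof of Theorem 5

By evenness we may take $w\ge0$. Put $G=-g$ and $E=(1+y^2)/G$. As long as the solution exists with $G>0$, equations (8) and (9) give

$$G'=2(w-y),\qquad y'=E-\tfrac23,\qquad GE'=4y\big(E-\tfrac13\big)-2Ew .$$

Initially $y=0$ and $E=1/|u_0|<\frac43$. At a first point where $E=\frac43$, we would have $y<\frac23w$ and hence $E'<0$, which is impossible. So $0<E<\frac43$. This gives $|y|\le\frac23w$ and

$$|u_0|+\tfrac13w^2\le G\le|u_0|+\tfrac53w^2 .$$

The solution therefore exists for all $w$, and $G>\frac13w^2+\frac34$.

Next, (8) and (10) read

$$\nu=2-yw-\tfrac13G-i(2y+w),\qquad \frac{\nu'}{\nu}=\frac{y-i}{G}. \tag{12}$$

Since $\nu(0)>0$, we have $\nu=|\nu|e^{-i\theta}$ with $\theta=\int_0^w dw/G$. This angle increases to a limit

$$\theta_\infty<\int_0^\infty\frac{dw}{w^2/3+3/4}=\pi .$$

Hence $2y+w=|\nu|\sin\theta>0$ for $w>0$. It follows that $G'<3w$, and so $G<\frac32w^2+6$.

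Because $\sin\theta_\infty>0$ and $y=O(w)$, we have $\nu=O(w)$. Substituting $y=w-\frac12G'$ in $\mathrm{Re}\,\nu=O(w)$ gives

$$(w^{-2/3}G)'=2w^{1/3}+O(w^{-2/3}).$$

Thus $G=\frac32w^2+O(w)$, and $\mathrm{Re}\,\nu=O(w)$ then gives $y=-\frac12w+O(1)$. By (12), $\nu'/\nu=-1/(3w)+O(w^{-2})$. Therefore

$$\nu=\nu_\infty w^{-1/3}+O(w^{-4/3}),\qquad \nu_\infty\neq0,\qquad \arg\nu_\infty=-\theta_\infty .$$

Finally, eliminating $y$ between the real and imaginary parts of $\nu$ gives the exact relation

$$g=-\tfrac32w^2-6-\tfrac32w\,\mathrm{Im}\,\nu+3\,\mathrm{Re}\,\nu .$$

The expansion follows, with $K=\frac32|\nu_\infty|\sin\theta_\infty>0$. ∎

## Appendix B. A Cartan invariant

For comparison with [5], we show that the solutions of Theorem 5 also differ from the Leroy–Nurowski solution as CR structures.

We use the following result of Cartan [12], in the notation of [5, Section 6] but with $\mathcal R$ in place of $r$. Define $\mathcal R$ by $6\bar{\mathcal R}=-(\partial+2c)(\partial+c)\bar\partial c$. The condition $\mathcal R\ne0$ is CR invariant, and where it holds, so is the function

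$$|\alpha_I|=\frac{|5\bar{\mathcal R}\,\partial\mathcal R+\mathcal R\,\partial\bar{\mathcal R}+8c\,\mathcal R\bar{\mathcal R}|}{8|\mathcal R|^{9/4}} .$$

For $c=-ik/(2z)$, with $z=\mathrm{Im}\,\zeta$ and $k$ a real constant, this gives

$$\mathcal R=-\frac{k(k-2)(2k-3)}{96z^4},\qquad |\alpha_I|^4=\frac{6(k-3)^4}{|k(k-2)(2k-3)|}.$$

The Leroy–Nurowski solution has $k=4$, so $|\alpha_I|^4=\frac3{20}$. The solution with $C_1=0$ and $w=2/(3z)$ has $k=\frac53$, so $|\alpha_I|^4=\frac{512}5$.

In general, for $A=2$ we have $c=\frac12[C_1+i(y-2w)]$ and

$$\dot w=g,\qquad \dot g=2g(y-w),\qquad \dot y=-y^2-C_1^2-\tfrac23g .$$

Give $C_1,w,y$ weight 1 and $g$ weight 2. Then $\mathcal R$ and the expression in the numerator of $|\alpha_I|$ are homogeneous polynomials of weights 4 and 9. So $|\alpha_I|$ depends only on $(C_1/w,\,y/w,\,g/w^2)$ for $w>0$, and does so continuously where $\mathcal R\neq0$.

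By Appendix A, this triple tends to $(0,-\frac12,-\frac32)$ as $w\to\infty$, which is its value on the solution $w=2/(3z)$. Hence $\mathcal R\ne0$ for large $w$, and $|\alpha_I|^4\to\frac{512}5$.

A local CR equivalence with the Leroy–Nurowski solution would give $|\alpha_I|^8=(\frac3{20})^2$ on an interval. With denominators cleared, this is an analytic identity in $w$, so it would hold on the whole line. That contradicts the limit. ∎
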